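\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\boldsymbol{\delta}}
\newcommand{\sZ}{{}^*\bZ}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

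\begin{document}

\title[Integers represented by definite polynomials]{Under Vojta's conjecture, definite polynomials of large degree represent as many integers as their symmetries allow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We assume Vojta's height inequality over $\bQ$, proofs of which were announced in December 2026. We deduce an asymptotic formula, with a power saving, for the number of integers represented by any polynomial of degree $d>n$ in $n$ variables whose leading form is definite and non-singular. The same is done for sums of powers $x_1^{k_1}+\cdots+x_n^{k_n}$ whenever $\sum 1/k_i<1$. Both results come from a theorem on arbitrary polynomials whose generic fibre has positive geometric genus: such a polynomial is injective, up to a finite group, on almost all integer points of a box.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about a polynomial is how many integers it represents. For $F\in\bQ[x_1,\dots,x_n]$ and $\mathfrak{B}\subseteq\bR$, write
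$$
\cR_F(\mathfrak{B})=F(\bZ^n)\cap\mathfrak{B}.
$$
The classical answer for sums of two squares is due to Landau \cite{La}.

\begin{theorem}[Landau, 1908]\label{landau}
For $F=x^2+y^2$ there is $C>0$ such that $\#\cR_F([1,N])\sim CN/\sqrt{\log N}$.
\end{theorem}

This is smaller than the number of lattice points with $F\le N$, because a typical value is represented many times. Binary forms of higher degree behave differently. Erd\H{o}s and Mahler \cite{EM} found the order of magnitude of their counting function. After work of Hooley \cite{Ho}, Heath-Brown \cite{HB} and others, the asymptotic formula was obtained in \cite{SX}.

\begin{theorem}[Stewart--Xiao, 2019]
For an integral binary form $F$ of degree $d\ge3$ and non-zero discriminant there is $C_F>0$ such that $\#\cR_F([-N,N])\sim C_FN^{2/d}$.
\end{theorem}

The reason is that almost every value has only the representations forced by the automorphisms of $F$. Much less is known when $F$ is inhomogeneous or has more variables. Lew \cite{Lew} and Poonen asked whether $F(\bZ^2)=\bZ_{\ge0}$ is possible, and Stanley asked whether Theorem \ref{landau} is extremal among non-negative polynomials in two variables. Xiao and Yamagishi \cite{XY} studied these questions for quartics, and Xiao \cite{X} for sextics. Those papers give upper bounds for the counting function; for a positive definite leading form they bound it by the number of lattice points. In more variables, sums of $n$ positive $k$-th powers are known to have essentially unique representations, with few exceptions, when $k$ is large. Browning and Heath-Brown \cite{BHB} proved this for $n=3$ and $k\ge33$, and Salberger and Wooley \cite{SW} for $k\ge(2n-1)^{4n}$. The expected range is $k>n$, which leads to the following problem.

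\begin{question}\label{Q}
Let $F$ be a polynomial of degree $d>n$ in $n$ variables, with positive definite non-singular leading form. Is there $C_F>0$ such that
$$
\#\cR_F([1,N])\sim C_FN^{n/d}\,?
$$
\end{question}

We answer this affirmatively under the following case of Vojta's conjecture \cite[Conjecture 3.4.3]{Vo}.

\begin{conjecture}[Vojta]\label{V}
Let $V$ be a smooth projective geometrically integral variety over $\bQ$, let $H$ be an ample divisor on $V$, and let $\varepsilon>0$. Then
$$
h_{K_V}(P)\le\varepsilon h_H(P)+O(1)
$$
for all $P\in V(\bQ)$ outside a proper closed subset.
\end{conjecture}

Proofs of Vojta's conjecture were announced in December 2026 by Alp\"oge \cite{Al} and by OpenAI \cite[Theorem A]{OAI}. We have not verified them, so we keep Conjecture \ref{V} as a stated hypothesis. It is our only unproved input, and if either announcement is correct then all the results below are unconditional. Question \ref{Q} is not a special case of the conjecture. For a form with $n<d<2n$, the hypersurface $F(x)=F(y)$ is Fano, and the inequality is vacuous on it.

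It costs nothing to give the variables weights. Fix $n\ge2$ and positive integers $w_1,\dots,w_n$, and put $\sigma=w_1+\cdots+w_n$. Degrees are taken with $\deg x_i=w_i$, and the \emph{leading part} $F_d$ of a polynomial $F$ of degree $d$ is the sum of its terms of degree $d$. A dominant polynomial map $\phi=(\phi_1,\dots,\phi_n)$ of $\bA^n$ is \emph{admissible} if $\deg\phi_i\le w_i$ for all $i$. When all weights are $1$, these are the invertible affine maps. Let $\Iso(F,G)$ be the set of admissible maps over $\bQ$ with $G\circ\phi=F$, and let $\Aut(F)=\Iso(F,F)$.

We say that a non-constant $F$ has \emph{positive genus} if the components of the hypersurface $F=c$, for transcendental $c\in\bC$, have positive geometric genus. This holds whenever $d>\sigma$ and $F_d$ is \emph{non-singular}, meaning that $\nabla F_d\ne0$ on $\bC^n\setminus\{0\}$ (Lemma \ref{genus}). If $F$ has positive genus, then $\Aut(F)$ is finite (Lemma \ref{finite}). The function
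$$
\nu_F(x)=\#\{\phi\in\Aut(F):\phi(x)\in\bZ^n\}
$$
is then periodic on $\bZ^n$, and we let $W_F\in\bQ_{>0}$ be the mean value of $1/\nu_F$.

\begin{theorem}\label{main}
Assume Conjecture \ref{V}. Let $F\in\bQ[x_1,\dots,x_n]$ have degree $d$ and positive genus, and suppose that $F_d>0$ on $\bR^n\setminus\{0\}$. Then there is $\lambda>0$ such that
$$
\#\cR_F([1,N])=W_F\vol\{x\in\bR^n:F_d(x)\le1\}\,N^{\sigma/d}+O(N^{\sigma/d-\lambda}).
$$
In particular, the answer to Question \ref{Q} is yes.
\end{theorem}

The same method treats Waring's problem throughout the range in which there are fewer lattice points than integers to be represented.

\begin{theorem}\label{waring}
Assume Conjecture \ref{V}. Let $k_1,\dots,k_n\ge2$ be integers with $s=\sum1/k_i<1$, and let $g$ be the number of permutations of the indices which preserve $(k_1,\dots,k_n)$. There is $\lambda>0$ such that the number of integers up to $N$ of the form $x_1^{k_1}+\cdots+x_n^{k_n}$, with all $x_i\in\bN$, is
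$$
\frac{\Gamma(1+1/k_1)\cdots\Gamma(1+1/k_n)}{g\,\Gamma(1+s)}\,N^{s}+O(N^{s-\lambda}).
$$
\end{theorem}

This covers sums of $n$ positive $k$-th powers for all $k>n$, for example $x^4+y^4+z^4$. It also covers $x^2+y^3+z^7$, where $s=41/42$. The condition $s<1$ cannot be dropped: the formula is impossible for $s>1$, and Theorem \ref{landau} shows that it can fail for $s=1$.

We deduce both theorems from a statement that requires neither definiteness nor non-singularity. Let
$$
\cB(B)=\{x\in\bZ^n:|x_i|\le B^{w_i}\text{ for all }i\}.
$$

\begin{theorem}\label{inj}
Assume Conjecture \ref{V}. Let $F,G\in\bQ[x_1,\dots,x_n]$ have positive genus. There is $\lambda>0$ such that all but $O(B^{\sigma-\lambda})$ points $x\in\cB(B)$ have the following property: if $y\in\cB(B)$ and $G(y)=F(x)$, then $y=\phi(x)$ for some $\phi$ in the finite set $\Iso(F,G)$.
\end{theorem}

For instance, let $F$ and $G$ be as in Theorem \ref{main}, of the same degree. Either $F=G\circ\phi$ for some admissible $\phi$ over $\bQ$, or they have only $O(N^{\sigma/d-\lambda})$ common values up to $N$, for some $\lambda>0$.

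Our exponents $\lambda$ come from a compactness argument and are not explicit. When $F_d$ has non-trivial real zeros, Theorem \ref{inj} still applies, but we do not count the small values taken far outside the box. In particular, we make no claim about the Lew--Poonen question.

\subsection{Outline of the proof}\label{outline}
A counterexample to Theorem \ref{inj} would give, for a sequence of values of $B$, sets of $B^{\sigma-o(1)}$ unexplained solutions of $F(x)=G(y)$. We must be able to pass to subvarieties which vary with $B$, and an ultrapower is a convenient way to keep track of them.

Let $L$ be a non-principal ultrapower of $\bQ$ indexed by $\bN$, with integers $\sZ$, and fix an infinitely large $B\in\sZ$. A tuple $a$ from $L$ is \emph{moderate} if its height is at most $B^A$ for some $A\in\bN$. For a finite set $C\subset L$, \emph{$C$-definable} means definable in $(L,\sZ,+,\cdot,<)$ with parameters from $C\cup\{B\}$. Let $k_C$ be the field of moderate $C$-definable elements. For moderate $a$, let $\dd(a/C)$ be the infimum of the rational numbers $\beta$ such that $a$ lies in a $C$-definable set with at most $B^\beta$ elements. For a subfield $K\subseteq L$, let $\loc(a/K)$ be the affine $K$-variety with generic point $a$. Finally, $x$ is \emph{full over $C$} if $x\in\cB(B)$ and $\dd(x/C)=\sigma$.

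Theorem \ref{inj} rests on three propositions. The first says that non-uniruled varieties have $B^{o(1)}$ sufficiently general points, uniformly in families.

\begin{proposition}\label{A}
Assume Conjecture \ref{V}. If $a$ is moderate and $\loc(a/K)$ is not uniruled for some subfield $K\subseteq k_C$, then $\dd(a/C)=0$.
\end{proposition}

The second is a form of Hilbert's irreducibility theorem for fibres of any dimension.

\begin{proposition}\label{B}
Assume Conjecture \ref{V}. Let $x$ be full over $C$, and let $y$ be moderate and definable from $C$ and $x$. Suppose that $\loc(y/K)$ has positive genus for some subfield $K\subseteq k_C(x)$. Then there is $C'\supseteq C$ such that $x$ is full over $C'$ and the coordinates of $y$ lie in $k_{C'}(x)$.
\end{proposition}

The third is elementary.

\begin{proposition}\label{C}
Let $x$ be full over $C$, let $\phi$ be a rational function over $k_C$, and let $e\in\bN$. If $\phi(x)\in\sZ$ and $|\phi(x)|\le B^e$, then $\phi$ is a polynomial of degree at most $e$.
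\end{proposition}

The main step is Proposition \ref{B}. By Proposition \ref{A}, the points $(x,y)$ concentrate on a rationally connected variety $Y$. If $Y$ is not birational to the $x$-space, we show that a substitution $x=a+M(v_1^q,\dots,v_n^q)$ turns $Y$ into a variety of positive genus. Since $x$ is full, this new variety still has a positive power of $B$ many points, contrary to Proposition \ref{A}.

Several ideas are borrowed. Applying Vojta's inequality to the blow-up of a diagonal, so that points repel, is due to McKinnon \cite{McK}, who obtained the bound $B^\varepsilon$ on a fixed K3 surface. Fibre powers as a source of uniformity are due to Caporaso, Harris and Mazur \cite{CHM}. Ramified substitutions were used with the Bombieri--Lang conjecture by Poonen \cite{Po}, to construct injective polynomials, and by Bresciani \cite{Br}, for a qualitative Hilbert irreducibility theorem. The function $\dd$ is Hrushovski's coarse dimension \cite{Hr}; see also \cite{BB}.

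Section \ref{prelim} contains preliminary lemmas. The three propositions are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}, and the theorems in Section \ref{final}.

\medskip
\textit{Conventions and Notations.} Fields have characteristic $0$, and varieties are integral. The terms \emph{uniruled}, \emph{rationally connected} and \emph{of positive genus} refer to smooth projective models of the geometric components. A point has positive genus and is rationally connected. A variety of positive genus is not uniruled. Countable fields are embedded in $\bC$ when needed. We often use the fact that a square-integrable rational form of top degree is regular on every smooth projective model. We write $h$ for logarithmic heights and $\st$ for the standard part. Tuples are identified with their sets of coordinates when used as parameters. Implied constants are ordinary real numbers, independent of $B$ and $N$.

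\section{Preliminary lemmas}\label{prelim}

Nothing in this section uses Conjecture \ref{V}.

\subsection{Geometry}

\begin{lemma}\label{hered}
Let $K\subseteq K'\subseteq L$ be fields and let $a$ be a tuple from $L$. If $\loc(a/K)$ is not uniruled, or has positive genus, then the same is true of $\loc(a/K')$.
\end{lemma}

\begin{proof}
Passing to algebraic closures replaces each locus by a geometric component, so we may take $K$ and $K'$ algebraically closed. Let $Z$ be a smooth projective model of $\loc(a/K)$. Spread out a suitable model of $\loc(a/K')$ to a smooth projective family $\mathcal{Z}\to T$ over a smooth $K$-variety, together with a morphism $e:\mathcal{Z}\to Z$ that maps a general fibre birationally onto its image. This morphism is dominant, because $a$ is a generic point of $Z$. If the geometric generic fibre is covered by rational curves, then their images cover $Z$. This proves the first assertion.

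Now let $\omega\ne0$ be a regular form of top degree on $Z$. Take a general point $z\in\mathcal{Z}$, lying over $t\in T$. The differential of $e$ at $z$ is surjective, and it is injective on the tangent space of $\mathcal{Z}_t$. Hence there is a smooth locally closed subvariety $S\subseteq T$ through $t$ such that $e$ restricted to $\mathcal{Z}_S$ is \'etale at $z$. The pull-back of $\omega$ is a regular form of top degree on $\mathcal{Z}_S$ that does not vanish at $z$. By adjunction $\mathcal{Z}_t$ has positive genus. The geometric genus is constant in a smooth projective family, so the second assertion follows.
\end{proof}

\begin{lemma}\label{genus}
If $F$ has degree $d>\sigma$ and $F_d$ is non-singular, then $F$ has positive genus.
\end{lemma}

\begin{proof}
For transcendental $c$, the hypersurface $F=c$ is smooth and carries the nowhere vanishing form $\omega=dx_1\wedge\cdots\wedge dx_n/dF$. Substitute $x_i=R^{w_i}\zeta_i$. The hypersurface becomes $F_R=0$, where $F_R=R^{-d}(F-c)$ tends to $F_d(\zeta)$ as $R\to\infty$. The form becomes $R^{\sigma-d}\omega_R$, where $\omega_R=d\zeta_1\wedge\cdots\wedge d\zeta_n/dF_R$. Consider the compact shell $1\le\max|\zeta_i|^{1/w_i}\le2$. For large $R$, the gradient of $F_R$ is bounded away from zero there, and the hypersurface has bounded volume there. So the shell contributes $O(R^{2(\sigma-d)})$ to the integral of $|\omega|^2$. Summing over $R=2^j$ shows that $\omega$ is square-integrable.
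\end{proof}

\begin{lemma}\label{finite}
The admissible maps form a linear algebraic group over $\bQ$. If $G$ has positive genus, then for any $F$ the admissible maps with $G\circ\phi=F$ form a finite $\bQ$-scheme.
\end{lemma}

\begin{proof}
If $\deg\phi_i\le w_i$, then $\phi_i$ is a linear form in the variables of weight $w_i$ plus a polynomial in the variables of smaller weight. Thus $\phi$ is block triangular. It is dominant exactly when its diagonal blocks are invertible, and it then has an admissible inverse. This gives the first assertion.

The scheme in question is empty or a torsor under the stabiliser of $G$. An infinite stabiliser would contain $\mathbb{G}_a$ or $\mathbb{G}_m$ over $\overline{\bQ}$. The orbits of this subgroup would be rational curves covering the generic fibre of $G$, which is impossible.
\end{proof}

\subsection{Coarse dimension}
We use three standard facts. First, $L$ is $\aleph_1$-saturated. Second, every non-empty $C$-definable set has a $C$-definable element, because $\bQ$ has a definable enumeration. Third, the cardinalities of the finite members of a definable family of sets are a definable function of the parameters.

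A root in $L$ of a non-zero polynomial over $k_C$ is moderate and $C$-definable. Hence the countable field $k_C$ is algebraically closed in $L$, and so is $\bQ$. Loci over these fields are therefore geometrically integral.

For a non-empty definable set $X$ whose elements have height at most $B^A$, put $\dd(X)=\st(\log\#X/\log B)$. It is clear that $\dd(a/C)$ does not increase when $C$ grows, and that it vanishes if $a$ is algebraic over $k_C$.

\begin{lemma}\label{coarse}
Let $a$ and $b$ be moderate.
\begin{enumerate}
\item $\dd(a,b/C)=\dd(a/C)+\dd(b/C,a)$.
\item If $X$ as above is $C$-definable, then $\dd(a'/C)=\dd(X)$ for some $a'\in X$.
\item Let $Y=\loc(a/k_C)$, and let $K$ be a countable field with $k_C\subseteq K\subseteq L$. Every $C$-definable set containing $a$ contains a generic point of $Y_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\beta>\dd(b/C,a)$ be rational. Choose a $C$-definable set $Z\ni(a,b)$ whose fibre $Z_a$ has at most $B^\beta$ elements. For any $C$-definable $X\ni a$, the set
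$$
\{(a',b')\in Z:a'\in X,\ \#Z_{a'}\le B^\beta\}
$$
is $C$-definable, contains $(a,b)$, and has at most $B^\beta\#X$ elements. This gives one inequality. For the other, let $\beta<\dd(b/C,a)$ be rational and let $Z\ni(a,b)$ be $C$-definable. Then $a$ lies in the set $\{a':\#Z_{a'}\ge B^\beta\}$, which has at most $B^{-\beta}\#Z$ elements.

(2) There are countably many $C$-definable subsets $X'\subseteq X$ with $\dd(X')<\dd(X)$, and no finite number of them cover $X$. By saturation some point of $X$ avoids them all.

(3) Shrink the given set $X$ so that it lies in $Y(L)$ and its elements have height at most $B^A$. Fix $D\in\bN$. By Cramer's rule, the polynomials over $L$ of degree at most $D$ that vanish on $X$ have a basis with moderate coefficients. We may choose this basis to be $C$-definable. Its members then have coefficients in $k_C$ and vanish at $a$, so they vanish on $Y$. Thus $X$ is Zariski dense in $Y_L$. Since $Y_K$ has only countably many proper closed subsets, saturation finishes the proof.
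\end{proof}

A non-zero polynomial has $O(B^{\sigma-1})$ zeros in $\cB(B)$. Hence a point that is full over $C$ is a generic point of $\bA^n$ over $k_C$. The same applies to any other box whose sides are positive powers of $B$.

\section{Proof of Proposition \ref{A}}\label{secA}

We need two results from birational geometry. The canonical divisor of a smooth projective variety that is not uniruled is pseudo-effective \cite[Corollary 0.3]{BDPP}. The other result is \cite[Variant 1.6]{PS}.

\begin{theorem}[Popa--Schnell]\label{PS}
Let $f:V\to T$ be a morphism of complex projective varieties, let $(V,\Theta)$ be a log canonical pair, and let $\mathcal{L}\sim_\bQ j(K_V+\Theta)$ be a line bundle, with $j\ge1$. If $A$ is ample and globally generated on $T$, then $f_*\mathcal{L}\otimes A^{\otimes j(\dim T+1)}$ is globally generated.
\end{theorem}

\begin{corollary}\label{psef}
Let $f:V\to T$ be a surjective morphism of projective geometrically integral varieties over $\bQ$, with $V$ smooth and with generic fibre not uniruled. Let $A$ be very ample on $T$, let $H$ be ample on $V$, and let $\varepsilon>0$. Then
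$$
h_{K_V}(P)\ge-(\dim T+1)\,h_A(f(P))-\varepsilon h_H(P)-O(1)
$$
for all $P\in V(\bQ)$ outside a proper closed subset.
\end{corollary}

\begin{proof}
We may assume that $\varepsilon$ is rational. Choose $\Theta\sim_\bQ\varepsilon H$ to be a small multiple of a smooth very ample divisor. On the generic fibre, $K_V+\Theta$ is the sum of a pseudo-effective and an ample divisor, so it is big. Hence $f_*\cO(j(K_V+\Theta))\ne0$ for a suitable $j$. By Theorem \ref{PS}, a positive multiple of $K_V+\varepsilon H+(\dim T+1)f^*A$ has a non-zero section, and so has one over $\bQ$. The height of an effective divisor is bounded below off its support.
\end{proof}

The point is that the coefficient $\dim T+1$ does not depend on $\dim V$.

\begin{proof}[Proof of Proposition \ref{A}]
By Lemma \ref{hered} we may take $K=k_C$. Suppose the proposition is false. Choose a counterexample $(a,C)$ for which $Y=\loc(a/k_C)$ has the least possible dimension $r$. Then $r\ge1$.

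Let $\widetilde Y\subseteq\bP^\ell$ be a smooth projective model of $Y$ over $k_C$, and let $P\in\widetilde Y(L)$ be the moderate point corresponding to $a$. Choose a tuple $t$ from $k_C$ such that $\widetilde Y$ is defined over $\bQ(t)$. After adjoining to $t$ the inverse of a suitable polynomial in $t$, we may assume that $T^0=\loc(t/\bQ)$ is smooth, and that $\widetilde Y$ is the fibre over $t$ of a smooth projective family $\mathcal{Y}\subseteq\bP^\ell\times T^0$ over $T^0$. Let $T$ be the projective closure of $T^0$.

We first find many independent points of $\widetilde Y$ that are congruent modulo a large prime. Fix a rational $\eta>0$ with $(\ell+1)\eta<\dd(a/C)$. The denominators of $t$ have $O(\log B)$ prime factors, so there is a $C$-definable prime $p\in[B^\eta,2B^\eta]$ dividing none of them. Let $\overline P\in\{0,\dots,p-1\}^{\ell+1}$ be the reduction of a primitive coordinate vector of $P$, and put $C'=C\cup\overline P$. By Lemma \ref{coarse}(1),
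$$
\dd(a/C')\ge\dd(a/C)-(\ell+1)\eta>0.
$$
By Lemma \ref{hered}, the variety $\loc(a/k_{C'})$ is not uniruled. By the minimality of $r$, it is all of $Y_{k_{C'}}$. Let $m\ge3$ and apply Lemma \ref{coarse}(3) $m$ times over $C'$. We obtain moderate points $P_1,\dots,P_m\in\widetilde Y(L)$, all congruent to $P$ modulo $p$, such that $(P_1,\dots,P_m)$ is a generic point of $\widetilde Y^m$ over $k_{C'}$.

Let $V^0$ be the $m$-fold fibre power of $\mathcal{Y}$ over $T^0$. Then $Q=(P_1,\dots,P_m,t)$ is a generic point of $V^0$ over $\bQ$. The small diagonal $\Delta^0\subset V^0$ is smooth of codimension $c=r(m-1)$. By resolution of singularities, there is a smooth projective compactification $V$ of $V^0$, with a morphism $f:V\to T$, in which the closure $\Delta$ of $\Delta^0$ is smooth. Let $\mu:V'\to V$ be the blow-up of $\Delta$, with exceptional divisor $E$. Then
\begin{equation}\label{disc}
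K_{V'}=\mu^*K_V+(c-1)E.
\end{equation}
The point $Q$ lifts to $V'$, and it avoids every proper closed subset defined over $\bQ$. So height inequalities that hold for rational points outside such a subset hold at $Q$. Since $Q$ is moderate, its height for any fixed ample divisor on $V$ or $V'$ is $O_m(\log B)$.

We now estimate the three terms of \eqref{disc}. The prime $p$ is infinitely large, so all the varieties and maps above, which are defined over $\bQ$, extend over the localisation at $p$. As $t$ is $p$-integral, $Q$ reduces modulo $p$ to a point of $V^0$, and this point lies on $\Delta^0$. Thus the local height of $Q$ at $p$ with respect to $\Delta$ is at least $\log p$. The sum of the other local heights is bounded below \cite{Si}, and therefore
$$
h_E(Q)\ge\log p-O(1)\ge\eta\log B-O(1).
$$
For every real $\varepsilon>0$, Conjecture \ref{V} on $V'$ gives
$$
h_{K_{V'}}(Q)\le\varepsilon\,O_m(\log B)+O(1).
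$$
The generic fibre of $f$ is the $m$-th power of a non-uniruled variety, so it is not uniruled. Corollary \ref{psef} gives
$$
h_{K_V}(Q)\ge-(\dim T+1)\,h(t)-\varepsilon\,O_m(\log B)-O(1).
$$
Insert these bounds in \eqref{disc}, divide by $\log B$, take standard parts, and let $\varepsilon\to0$. The result is
$$
\bigl(r(m-1)-1\bigr)\eta\le(\dim T+1)\st\bigl(h(t)/\log B\bigr).
$$
The right side is finite and independent of $m$. This is a contradiction for large $m$.
\end{proof}

\begin{corollary}\label{RC}
Assume Conjecture \ref{V}. For every moderate $a$ and every $C$, there is $C'\supseteq C$ such that $\dd(a/C')=\dd(a/C)$ and $\loc(a/k_{C'})$ is rationally connected.
\end{corollary}

\begin{proof}
Among the finite sets $C'\supseteq C$ with $\dd(a/C')=\dd(a/C)$, choose one for which $Y=\loc(a/k_{C'})$ has least dimension. Let $\rho:Y\dashrightarrow R$ be the maximal rationally connected fibration of a smooth projective model. It is defined over $k_{C'}$ \cite[IV.5]{Ko}, and $R$ is not uniruled \cite[Corollary 1.4]{GHS}. We may take $R$ affine. Then $b=\rho(a)$ is moderate with locus $R$, so $\dd(b/C')=0$ by Proposition \ref{A}. By Lemma \ref{coarse}(1), we have $\dd(a/C',b)=\dd(a/C')$. The locus of $a$ over $k_{C'\cup b}$ has dimension at most $\dim Y-\dim R$. Minimality forces $R$ to be a point.
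\end{proof}

\section{Proof of Proposition \ref{B}}\label{secB}

We use the following theorem \cite[I, Theorem 2.1; II, Theorem 3.1]{Ko2}.

\begin{theorem}[Koll\'ar]\label{kollar}
Let $\pi:Y\to\bP^n$ be a surjective morphism from a smooth complex projective variety. Then $H^i(\bP^n,(\pi_*\omega_Y)(j))=0$ for $i,j>0$, and $R\pi_*\omega_Y\cong\bigoplus_iR^i\pi_*\omega_Y[-i]$.
\end{theorem}

The bound which this gives for the regularity of $\pi_*\omega_Y$ improves by one when $Y$ is rationally connected.

\begin{lemma}\label{form}
In Theorem \ref{kollar}, suppose that $Y$ is rationally connected, that $\pi$ is not birational, and that its generic fibre has positive genus. Then
$$
H^0(Y,\omega_Y\otimes\pi^*\cO(n))\ne0.
$$
\end{lemma}

\begin{proof}
Put $r=\dim Y-n$. By Theorem \ref{kollar} and Serre duality, $H^n(\bP^n,\pi_*\omega_Y)$ is a direct summand of
$$
H^n(Y,\omega_Y)\cong H^r(Y,\cO_Y)^\vee.
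$$
If $r>0$, this group vanishes because $Y$ is rationally connected \cite[IV.3.8]{Ko}. In this case put $\cF=\pi_*\omega_Y$, which is non-zero by the hypothesis on the generic fibre. If $r=0$, the group is one-dimensional. The trace map then gives a splitting $\pi_*\omega_Y=\omega_{\bP^n}\oplus\cF$, where $\cF$ has rank $\deg\pi-1>0$, and the first summand accounts for that one dimension.

In both cases $\cF$ is a non-zero direct summand of $\pi_*\omega_Y$ with $H^n(\cF)=0$. Together with Theorem \ref{kollar}, this shows that $H^i(\cF(n-i))=0$ for $1\le i\le n$. By Castelnuovo--Mumford regularity, $\cF(n)$ is globally generated, and so it has a non-zero section.
\end{proof}

For $v=(v_1,\dots,v_n)$, write $v^q=(v_1^q,\dots,v_n^q)$, regarded as a column vector.

\begin{lemma}\label{basechange}
Let $Y$ be a geometrically integral, rationally connected variety over a countable field $k$. Let $\pi:Y\to\bA^n$ be a dominant morphism which is not birational and whose generic fibre has positive genus. Then there are $q\in\bN$ and an integer matrix $M$ with $\det M\ne0$ such that the generic fibre of
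$$
Y\times\bA^n\to\bA^n,\qquad(z,v)\mapsto\pi(z)-Mv^q
$$
has positive genus.
\end{lemma}

\begin{proof}
Replace $Y$ by a smooth projective model on which $\pi$ extends to a morphism to $\bP^n$. We may arrange that the pull-back $D_0$ of the hyperplane at infinity has simple normal crossing support. By Lemma \ref{form}, there is a rational form $\Omega\ne0$ of top degree on $Y$ with poles bounded by $nD_0$. Choose $q\ge2$ larger than $n$ times every multiplicity of $D_0$.

Let $a\in\bC^n$ be generic over $k$, and let $\ell_1,\dots,\ell_n$ be the rows of $M^{-1}$. The function $g_i=\ell_i(\pi(z))-\ell_i(a)$ has divisor $D_i-D_0$, where $D_i$ is the pull-back of a hyperplane. As $M$ and $a$ vary, these hyperplanes run through a dense set of $n$-tuples, and integer matrices are Zariski dense. By Bertini's theorem we can therefore choose $M$ so that $D_1,\dots,D_n$ are smooth, no two of $D_0,\dots,D_n$ share a component, and their sum has simple normal crossing support.

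The fibre over $a$ is birational to the cover $Y_a$ of $Y\setminus D_0$ given by $v_i^q=g_i$ for $1\le i\le n$. The form
$$
\Omega'=\Omega/(v_1\cdots v_n)^{q-1}
$$
is non-zero on each component of $Y_a$, and
$$
\int_{Y_a}|\Omega'|^2=q^n\int_Y|\Omega|^2\prod_{i=1}^n|g_i|^{-2(1-1/q)}.
$$
Let $s_i$ be a local equation for $D_i$. In local coordinates on $Y$, the last integrand is at most a constant times
$$
|s_0|^{-2n}\prod_{i=1}^n|s_i/s_0|^{-2(1-1/q)}=|s_0|^{-2n/q}\prod_{i=1}^n|s_i|^{-2(1-1/q)}.
$$
Every component of the normal crossing divisor occurs here with exponent greater than $-2$. So $\Omega'$ is square-integrable, and each component of $Y_a$ has positive genus.
\end{proof}

\begin{proof}[Proof of Proposition \ref{B}]
Since $y$ is definable from $C$ and $x$, we have $\dd(x,y/C)=\sigma$. Corollary \ref{RC} gives $C'\supseteq C$ such that
$$
\dd(x/C')=\dd(x,y/C')=\sigma
$$
and $Y=\loc(x,y/k)$ is rationally connected, where $k=k_{C'}$. The projection $\pi:Y\to\bA^n$ to the $x$-coordinates is dominant, because $x$ is full over $C'$. Its generic fibre is $\loc(y/k(x))$, which has positive genus by Lemma \ref{hered}. We must show that $\pi$ is birational.

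Suppose that it is not, and take $q$ and $M$ from Lemma \ref{basechange}. By Lemma \ref{coarse}(2), there is $v\in\sZ^n$ with $|v_i|^q\le B$ for all $i$ and
$$
\dd(v/C',x,y)=n/q.
$$
In particular, $(x,y,v)$ is a generic point of $Y\times\bA^n$ over $k$. Put $a=x-Mv^q$. By Lemma \ref{basechange}, the variety $\loc(x,y,v/k(a))$ has positive genus. Since $k(a)\subseteq k_{C'\cup a}$, Proposition \ref{A} gives $\dd(x,y,v/C',a)=0$.

On the other hand, $a$ has integer coordinates with $|a_i|\ll B^{w_i}$, so $\dd(a/C')\le\sigma$. Lemma \ref{coarse}(1) now gives
$$
\sigma+n/q=\dd(x,y,v/C')=\dd(a/C')+\dd(x,y,v/C',a)\le\sigma,
$$
which is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{C}}\label{secC}

Let $\mathbf{e}_1,\dots,\mathbf{e}_n$ be the standard basis vectors.

\begin{lemma}\label{shift}
Let $X\subseteq\cB(B)$ be definable, with $\dd(X)=\sigma$. Let $1\le i\le n$, and let $0\le\theta<\theta'\le w_i$ be rational. Then there is $b\in\sZ$ with $B^\theta\le b\le B^{\theta'}$ and $\dd(X\cap(X-b\,\mathbf{e}_i))=\sigma$.
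\end{lemma}

\begin{proof}
Cut the box into $O(B^{\sigma-\theta'})$ segments parallel to $\mathbf{e}_i$, each of length at most $B^{\theta'}$. By the Cauchy--Schwarz inequality, there are $\gg(\#X)^2B^{\theta'-\sigma}$ ordered pairs of points of $X$ lying on a common segment. Only $O(B^{\sigma+\theta})$ of these pairs are at distance less than $B^\theta$, and this is negligible. Hence some distance $b$ in the stated range occurs for $\gg(\#X)^2B^{-\sigma}$ pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C}]
We may assume that $\phi\ne0$. Write $\phi=P/Q$, where $P$ and $Q$ are coprime over $k_C$ and have coefficients in $k_C\cap\sZ$. Suppose that $Q$ involves some variable, say the first, and put $x'=(x_2,\dots,x_n)$. Eliminating that variable gives an identity $UP+VQ=R$ between polynomials with coefficients in $k_C\cap\sZ$, in which $R\ne0$ involves only the other variables. Since $Q(x)$ divides $P(x)$, it divides the non-zero moderate integer $R(x')$. The divisor bound gives $\dd(Q(x)/C,x')=0$. Moreover $x_1$ is algebraic over $k_C(x',Q(x))$. Therefore
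$$
\dd(x/C)=\dd(x'/C)\le\sigma-w_1,
$$
a contradiction. So $\phi$ is a polynomial.

Let $cx_1^{\alpha_1}\cdots x_n^{\alpha_n}$ be a non-zero term of $\phi$ of the largest degree $D=\sum w_i\alpha_i$, and put $s=\sum\alpha_i$. Let $X$ be the set of $z\in\cB(B)$ for which $\phi(z)$ is an integer of absolute value at most $B^e$. It is $C$-definable and contains $x$, so $\dd(X)=\sigma$. Apply Lemma \ref{shift} repeatedly, $\alpha_i$ times in the direction $\mathbf{e}_i$. This gives step lengths $b_1,\dots,b_s$ and a (possibly degenerate) parallelepiped with these steps whose $2^s$ vertices lie in $X$. The corresponding iterated difference annihilates every other term of $\phi$. Hence
$$
\alpha_1!\cdots\alpha_n!\,c\,b_1\cdots b_s
$$
is a non-zero integer of absolute value at most $2^sB^e$.

Let $\eta\in(0,1)$ be rational. Taking $(\theta,\theta')=(0,\eta)$ at each step gives $|c|\gg B^{-s\eta}$. Taking $(\theta,\theta')=(w_i-\eta,w_i)$ instead gives $|c|\ll B^{e-D+s\eta}$. Thus $D\le e+2s\eta$, and letting $\eta\to0$ gives $D\le e$.
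\end{proof}

\section{Proofs of the theorems}\label{final}

\begin{proof}[Proof of Theorem \ref{inj}]
The set $\Iso(F,G)$ is finite by Lemma \ref{finite}. Let $\mathcal{E}(B)$ be the set of $x\in\cB(B)$ that lack the stated property. It is defined by a first-order formula in $B$, and it is enough to treat integral $B$. If the theorem fails, there are integers $B_j\to\infty$ with $\#\mathcal{E}(B_j)>B_j^{\sigma-1/j}$. Let $B\in\sZ$ be the class of this sequence. By Lemma \ref{coarse}(2), some $x\in\mathcal{E}(B)$ is full over $\emptyset$. Choose $y\in\cB(B)$, definable from $x$, such that
$$
u:=F(x)=G(y)\qquad\text{and}\qquad y\ne\phi(x)\ \text{ for all }\phi\in\Iso(F,G).
$$

As $x$ is generic over $\bQ$, the variety $\loc(x/\bQ(u))$ is the generic fibre of $F$, which is not uniruled. Proposition \ref{A} gives $\dd(x/u)=0$. Consequently, for any $C$ over which $x$ is full,
\begin{equation}\label{yfull}
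\dd(y/C)\ge\dd(u/C)=\dd(x/C)-\dd(x/C,u)=\sigma,
\end{equation}
so $y$ is full over $C$ as well. Taking $C=\emptyset$, we see that $y$ is generic over $\bQ$. Hence $\loc(y/\bQ(u))$ is the generic fibre of $G$, and it has positive genus.

By Proposition \ref{B} with $K=\bQ(u)$, there is a set $C$ over which $x$ is full, and a rational map $\phi$ over $k_C$, such that $y=\phi(x)$. By Proposition \ref{C}, each $\phi_i$ is a polynomial of degree at most $w_i$. By \eqref{yfull}, $y$ is generic over $k_C$, so $\phi$ is dominant and hence admissible. Since $x$ is generic over $k_C$, the equality $G(\phi(x))=F(x)$ gives $G\circ\phi=F$. By Lemma \ref{finite}, the coefficients of $\phi$ are algebraic over $\bQ$. They lie in $L$, so they are rational. Thus $\phi\in\Iso(F,G)$, contrary to the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $F_d$ is positive definite, every integer point with $F(x)\le N$ lies in $\cB(B)$ for some $B\asymp N^{1/d}$, and only finitely many satisfy $F(x)<1$. Let $r(u)$ be the number of integer solutions of $F(x)=u$. Then
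$$
\#\cR_F([1,N])=\sum_{\substack{x\in\bZ^n\\F(x)\le N}}\frac1{r(F(x))}+O(1).
$$
Apply Theorem \ref{inj} with $G=F$, taking $\lambda\le1$. Discard its exceptional points, and also the $O(B^{\sigma-1})$ points fixed by a non-trivial element of $\Aut(F)$. For every remaining $x$ in the sum we have $r(F(x))=\nu_F(x)$. Both $1/r(F(x))$ and $1/\nu_F(x)$ lie in $(0,1]$, so
$$
\#\cR_F([1,N])=\sum_{\substack{x\in\bZ^n\\F(x)\le N}}\frac1{\nu_F(x)}+O(B^{\sigma-\lambda}).
$$
Split the sum into residue classes on which $\nu_F$ is constant. By Davenport's lemma \cite{Da}, it equals $W_F\vol\{F\le N\}+O(B^{\sigma-1})$. Finally, the substitution $x_i=N^{w_i/d}\zeta_i$ turns $F/N$ into $F_d(\zeta)+O(N^{-1/d})$ on a bounded region. Therefore
$$
\vol\{F\le N\}=N^{\sigma/d}\bigl(\vol\{F_d\le1\}+O(N^{-1/d})\bigr).
$$
This proves the formula, with $\lambda/d$ in place of $\lambda$. The assertion about Question \ref{Q} follows from Lemma \ref{genus}, with all weights equal to $1$.
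\end{proof}

\begin{proof}[Proof of Theorem \ref{waring}]
Let $F=\sum x_i^{k_i}$, let $d$ be the least common multiple of the $k_i$, and put $w_i=d/k_i$. Then $\sigma/d=s<1$, so $F$ has positive genus by Lemma \ref{genus}.

We claim that every $\phi\in\Aut(F)$ permutes variables with equal exponents, up to signs. Let $I$ be the set of indices of the largest weight, and let $k$ be their common exponent. For $i\in I$ write $\phi_i=\ell_i+g_i$, where the $\ell_i$ are independent linear forms in the variables indexed by $I$, and the $g_i$ do not involve these variables. Neither do the remaining components of $\phi$. In the identity $F\circ\phi=F$, compare the terms of ordinary degree $k$ and $k-1$ in these variables. We get
$$
\sum_{i\in I}\ell_i^k=\sum_{i\in I}x_i^k,\qquad\sum_{i\in I}\ell_i^{k-1}g_i=0.
$$
The second identity forces every $g_i$ to vanish. If $k\ge3$, taking Hessian determinants in the first shows that the $\ell_i$ are multiples of the variables. If $k=2$ the same is true, because $s<1$ forces $\#I=1$. The multipliers are rational $k$-th roots of unity, so they are $\pm1$. Removing the variables indexed by $I$ and repeating the argument proves the claim.

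Apply Theorem \ref{inj} with $G=F$ and $B=N^{1/d}$, and discard also the points with two equal coordinates. For some $\lambda>0$, all but $O(N^{s-\lambda})$ of the points $x\in\bN^n$ with $F(x)\le N$ then have the property that $F(x)$ has exactly $g$ representations in $\bN^n$. By Davenport's lemma and Dirichlet's integral, the total number of points $x\in\bN^n$ with $F(x)\le N$ is
$$
\frac{\Gamma(1+1/k_1)\cdots\Gamma(1+1/k_n)}{\Gamma(1+s)}\,N^s+O(N^{s-1/d}).
$$
Summing the reciprocal of the number of representations, as in the previous proof, gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} L. Alp\"oge, announcement of 7 December 2026, as reported in \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem{BB} M. Bays and E. Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

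\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem{Br} G. Bresciani, \emph{A higher dimensional Hilbert irreducibility theorem}, arXiv:2101.01090.

\bibitem{BHB} T. D. Browning and D. R. Heath-Brown, \emph{Equal sums of three powers}, Invent. Math. 157 (2004).

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997).

\bibitem{Da} H. Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. 26 (1951); corrigendum, 39 (1964).

\bibitem{EM} P. Erd\H{o}s and K. Mahler, \emph{On the number of integers which can be represented by a binary form}, J. London Math. Soc. 13 (1938).

\bibitem{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

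\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002).

\bibitem{Ho} C. Hooley, \emph{On binary cubic forms}, J. Reine Angew. Math. 226 (1967).

\bibitem{Hr} E. Hrushovski, \emph{On pseudo-finite dimensions}, Notre Dame J. Form. Log. 54 (2013).

\bibitem{Ko2} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 and 124 (1986).

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{La} E. Landau, \emph{\"Uber die Einteilung der positiven ganzen Zahlen in vier Klassen nach der Mindestzahl der zu ihrer additiven Zusammensetzung erforderlichen Quadrate}, Arch. Math. Phys. 13 (1908).

\bibitem{Lew} J. S. Lew, \emph{Polynomials in two variables taking distinct integer values at lattice points}, Amer. Math. Monthly 88 (1981).

\bibitem{McK} D. McKinnon, \emph{Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces}, Bull. London Math. Soc. 43 (2011).

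\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem{Po} B. Poonen, \emph{Multivariable polynomial injections on rational numbers}, Acta Arith. 145 (2010).

\bibitem{PS} M. Popa and C. Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory 8 (2014).

\bibitem{SW} P. Salberger and T. D. Wooley, \emph{Rational points on complete intersections of higher degree, and mean values of Weyl sums}, J. London Math. Soc. 82 (2010).

\bibitem{Si} J. H. Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. 279 (1987).

\bibitem{SX} C. L. Stewart and S. Y. Xiao, \emph{On the representation of integers by binary forms}, Math. Ann. 375 (2019).

\bibitem{Vo} P. Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.

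\bibitem{X} S. Y. Xiao, \emph{Sextic polynomials in two variables do not represent all non-negative integers}, arXiv:2310.20021.

\bibitem{XY} S. Y. Xiao and S. Yamagishi, \emph{Quartic polynomials in two variables do not represent all non-negative integers}, arXiv:2307.05712.

\end{thebibliography}

\end{document}
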